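\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[totalwidth=14cm,totalheight=21cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\Ran}{\R_{\mathrm{an}}}
\newcommand{\Ranexp}{\R_{\mathrm{an},\exp}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\db}{\bar\partial}

\title[Non-definability in non-abelian Hodge theory]{The non-abelian Hodge correspondence \\ is not definable in $\Ranexp$}
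\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact Riemann surface of genus at least $2$ and let $G$ be a non-abelian connected complex reductive group. We prove that the non-abelian Hodge correspondence between $G$-Higgs bundles and $G$-local systems on $X$ is not definable in $\Ranexp$, nor in the expansion by the exponential of any polynomially bounded o-minimal structure containing $\Ran$. For $G=\SL(2,\C)$ we also prove that it is differentially transcendental.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
The non-abelian Hodge correspondence of Hitchin, Donaldson, Corlette and Simpson (\cite{Hit}, \cite{Don}, \cite{Cor}, \cite{Sim1}, \cite{Sim2}) is a homeomorphism
\[
 \cH: M_{\Dol}(X,G)\rightarrow M_{B}(X,G)
\]
from the moduli space of Higgs bundles on a compact Riemann surface $X$ to the character variety of $\pi_1(X)$. Both sides are algebraic varieties, but $\cH$ is defined by solving a non-linear PDE. Multiplying the Higgs field by $t>0$ and transporting the result by $\cH$, one obtains an action $S$ of $\R_{>0}$ on the character variety. Its fixed points are the complex variations of Hodge structure.

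The transcendental maps of classical Hodge theory are tame. Bakker, Klingler and Tsimerman (\cite{BKT}) showed that period maps are definable in the o-minimal structure $\Ranexp$, and this led to the proof of Griffiths' conjecture on their images (\cite{BBT1}). Definability has since entered the study of local systems (\cite{Osw}, \cite{EK}), and it is used alongside the scaling action in the proof of the linear Shafarevich conjecture for quasi-projective varieties (\cite{BBT2}). This raises the question whether $\cH$ and $S$ are themselves definable. In rank one they are, since $\cH$ multiplies the unitary character of a line bundle by the exponential of the real periods of a $1$-form. On compact subsets of the stable locus $\cH$ is real analytic, hence definable as well. To our knowledge, the global question was open in every rank greater than one.

In this paper we answer it in the negative. Throughout, $X$ has genus $g\geq 2$.

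\medskip
{\bf Theorem A.} {\it Let $G$ be a non-abelian connected complex reductive group, and let $\cR$ be a polynomially bounded o-minimal expansion of $\Ran$. Then neither $\cH$ nor $S$ is definable in $(\cR,\exp)$. In particular, they are not definable in $\Ranexp$.}
\medskip

Euler's Gamma function and Riemann's zeta function on $(1,\infty)$ are not definable in $\Ranexp$ either (\cite{DMM}). However, they become definable in $(\cR,\exp)$ when $\cR$ is enlarged by suitable multisummable or generalised power series (\cite{DS1}, \cite{DS2}, \cite{RSS}). Theorem A says that no enlargement of this kind captures $\cH$. We do not decide whether $\cH$ is definable in an o-minimal structure of some other kind.

Period maps also satisfy algebraic differential equations, and so does $\cH$ in rank one. This fails in rank two, even locally.

\medskip
{\bf Theorem B.} {\it Let $G=\SL(2,\C)$. In algebraic local coordinates near any stable Higgs bundle, the real and imaginary parts of the components of $\cH$, together with their partial derivatives of all orders, generate a field of infinite transcendence degree over $\R$.}
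\medskip

Both results come from a single statement. We say that a smooth map has \emph{finite jet rank} over $\cR$ if there is an integer $r$ such that, for every $k$, its $k$-jets lie in an $\cR$-definable set of dimension at most $r$.

\medskip
{\bf Theorem C.} {\it Let $\cR$ be as in Theorem A. The action $S$ on the irreducible locus of $M_B(X,\SL(2,\C))$ does not have finite jet rank over $\cR$.}
\medskip

The obstruction lies in the exponentially small terms of Hitchin's metric. Gaiotto, Moore and Neitzke (\cite{GMN}) predicted that every saddle connection of the spectral differential contributes such a term, weighted by a character of the fibre torus. Exponential estimates over smooth spectral curves were proved by Dumas and Neitzke (\cite{DN}), Fredrickson (\cite{Fre}) and Mochizuki (\cite{Moc}). We work instead at Higgs bundles that split on a double cover, or on $X$ itself in genus two. There the metric is governed by a linear equation on a translation surface, and we can compare its solutions with an explicit one on a flat cone. Differentiating along the torus removes any finite number of characters, and thus exposes the contribution $e^{-2t\ell}$ of a saddle connection of arbitrarily large length $\ell$. These lengths span an infinite-dimensional space of functions of the differential, which is incompatible with finite jet rank. The idea that infinitely many independent exponents rule out differential equations goes back to Ostrowski (\cite{Ost}).

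\subsection*{Outline of the paper} Section \ref{sec:background} collects what we need about Higgs bundles, o-minimal structures and translation surfaces. In Section \ref{sec:family} we construct a family of Higgs bundles and extract from $S$ a Hermitian form $N$. The behaviour of $N$ at infinity is described in Section \ref{sec:asymptotics}. The three theorems are proved in Section \ref{sec:proofs}.

\section{Background material}\label{sec:background}

\subsection{Higgs bundles}\label{subsec:Higgs}
We refer to \cite{Hit}, \cite{Sim1} and \cite{Sim2}. The space $M_{\Dol}(X,G)$ parameterises polystable Higgs bundles with vanishing rational Chern classes, and scaling the Higgs field is an algebraic action on it. The map
\[
 S(t,\rho)=\cH\big(t\cdot\cH^{-1}(\rho)\big)
\]
is continuous and commutes with the maps induced by homomorphisms of reductive groups.

Now let $G=\SL(2,\C)$. A Higgs bundle is a pair $x=(\db_E,\varphi)$ with $\db_E\varphi=0$. A Hermitian metric is harmonic if $\nabla+\varphi+\varphi^{*}$ is flat, where $\nabla$ is the Chern connection, and $\cH(x)$ is the holonomy of this flat connection. The map $\cH$ restricts to a real analytic diffeomorphism from the stable locus to the irreducible locus $M^{*}\subset M_B$. Both are smooth and connected. The variety $M^{*}$ carries Goldman's form $\Omega$ (\cite{Gol}). This is a regular algebraic $2$-form, and its value on two variations $\alpha,\alpha'$ of a flat connection is $\int_X\tr(\alpha\wedge\alpha')$.

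Suppose that a fixed metric is harmonic for $x$. A variation of $x$ is a pair $v=(B,\Phi)$ of endomorphism-valued forms of types $(0,1)$ and $(1,0)$. We set
\[
 \|v\|^{2}=i\int\tr(B^{*}\wedge B+\Phi\wedge\Phi^{*}), \qquad d_x\psi=(-\db_E\psi,[\psi,\varphi]),
\]
so that $d_x$ is the infinitesimal action of the complex gauge group. Let $v^{\perp}$ be the component of $v$ orthogonal to the image of $d_x$. We use two standard consequences of the moment map description of Hitchin's equation (\cite[Section 6]{Hit}).
\begin{enumerate}[(H1)]
\item The linearisation of the equation with respect to the metric is a non-zero multiple of $d_x^{*}d_x$, acting on traceless Hermitian endomorphisms.
\item Take a path of Higgs bundles through $x$ with velocity $v$. Apply a path of complex gauge transformations, starting at the identity, so that the fixed metric stays harmonic. The new velocity is $v^{\perp}$, up to an infinitesimal unitary gauge transformation.
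\end{enumerate}
The variation of the flat connection associated with $v$ is $\alpha(v)=B-B^{*}+\Phi+\Phi^{*}$. Expanding the product gives
\begin{equation}\label{eq:Goldman}
 \int\tr\big(\alpha(v)\wedge\alpha(iv)\big)=-2\|v\|^{2}\ .
\end{equation}

\subsection{O-minimal structures and jets}
Our general reference is \cite{Dri1}. The structure $\Ran$ is generated by the restrictions of real analytic functions to compact boxes. From now on $\cR$ is an o-minimal expansion of $\Ran$ that is polynomially bounded, meaning that every definable function of one variable is eventually bounded by a power. Its field of exponents $K\subset\R$ consists of the numbers $a$ for which $x\mapsto x^{a}$ is definable. Definability allows real parameters. Recall that taking closures and definable images does not increase dimension. We also need two deeper results.
\begin{enumerate}[(O1)]
\item (\cite[Theorem B]{DS2}) The structure $(\cR,\exp)$ is o-minimal. Each of its definable functions is given piecewise by compositions of $\cR$-definable functions, $\exp$ and $\log$.
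\item (Wilkie's valuation inequality, \cite{Dri2}) Let $z$ be a point, in an elementary extension of $\cR$, of a definable set of dimension $d$. Equip the elementary substructure generated by $z$ with the valuation whose ring is the convex hull of $\R$. Its value group has dimension at most $d$ over $K$.
\end{enumerate}

The first lemma is a weak form of Alessandrini's theorem on logarithmic limit sets (\cite{Ale}).

\begin{lemma}\label{lm:hyperplanes}
Let $W\subset\R^{n}$ be $\cR$-definable, with $\dim W<n$. There are a finite set $\Lambda\subset\R^{n}\setminus\{0\}$ and a constant $C$ such that every $z\in W$ with non-zero coordinates satisfies $\big|\sum_j a_j\log|z_j|\big|\leq C$ for some $a\in\Lambda$.
\end{lemma}
\begin{proof}
Otherwise, by compactness, some elementary extension contains a point $z\in W$ with non-zero coordinates such that $\prod_j|z_j|^{a_j}$ is infinite or infinitesimal for every $a\in K^{n}\setminus\{0\}$. The valuations of the $z_j$ are then independent over $K$, contradicting (O2).
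\end{proof}

If $U$ and $U'$ are Nash manifolds, for instance smooth real algebraic varieties, then so is the space of $k$-jets of maps from $U$ to $U'$. A jet records in particular its source and its target.

\begin{defi}
A smooth map $f:U\rightarrow U'$ has \emph{finite jet rank} over $\cR$ if there is $r$ such that, for every $k$, the image of $j^{k}f$ is contained in an $\cR$-definable set of dimension at most $r$.
\end{defi}

\begin{lemma}\label{lm:terms}
A smooth map definable in $(\cR,\exp)$ has finite jet rank over $\cR$.
\end{lemma}
\begin{proof}
Using finitely many Nash charts, we may assume that $U$ is open in $\R^{n}$ and $U'=\R^{m}$. Since $j^kf$ is continuous and closure preserves dimension, it is enough to bound the jets over a dense open set. By (O1), finitely many open sets cover a dense subset of $U$, and on each of them
\[
 f(x)=F(x,y_1,\dots,y_l),\qquad y_i=\exp F_i(x,y_1,\dots,y_{i-1}) \ \text{ or } \ \log F_i(x,y_1,\dots,y_{i-1}),
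\]
with $F$ and the $F_i$ definable in $\cR$.

Fix $k$. Choose an $\cR$-definable $C^{k}$ cell decomposition of $\R^{n+l}$ such that $F$ is $C^k$ on each cell and each $F_i$ is $C^{k}$ on the corresponding projected cells. Each of these restrictions extends to a definable $C^{k}$ function on a neighbourhood of its cell. For $x$ outside a nowhere dense set, the point $(x,y(x))$ stays locally in one cell. By the chain rule and the identities $dy_i=y_i\,dF_i$ or $dy_i=dF_i/F_i$, the jet $j^{k}f(x)$ is there an $\cR$-definable function of $(x,y(x))$. Hence these jets lie in a definable set of dimension at most $n+l$, and this bound does not depend on $k$.
\end{proof}

\subsection{Translation surfaces}\label{subsec:flat}
Let $\omega$ be a holomorphic $1$-form with simple zeros on a compact Riemann surface $Y$ of genus at least $2$. The metric $|\omega|^{2}$ is flat, with natural coordinates $w=\int\omega$ and a cone point of angle $4\pi$ at each zero. Near a zero we choose a coordinate $\xi$, vanishing there, with $\omega=d(\xi^{2})$. The distance from the zero is then $|\xi|^{2}$.

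A saddle connection is an oriented segment between zeros with no zero in its interior. Its holonomy is the integral $Z$ of $\omega$ along it, and its length is $|Z|$. We denote by $\zeta$ and $\zeta'$ the constant values of $\xi/|\xi|$ on it near its initial and final points. They satisfy $\zeta^{2}=Z/|Z|=-\zeta'^{2}$. A geodesic ray is determined by its initial direction until it meets a zero. Therefore:
\begin{enumerate}[(T1)]
\item There are at most two saddle connections from $p$ to $p'$ with a given holonomy. If there are two, both $\zeta$ and $\zeta'$ change sign from one to the other, so $\bar\zeta\zeta'$ is the same for both.
\end{enumerate}
The universal cover $\tilde Y$ is $\mathrm{CAT}(0)$, so its geodesics are unique. The geodesic between two cone points is a chain of saddle connections. Its length is at least the modulus of its total holonomy, with equality exactly when all the links point in the same direction.

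When $\omega$ is slightly deformed, any finite set of saddle connections persists. The piecewise affine maps associated with a triangulation by saddle connections show that distances between cone points of $\tilde Y$ change by a factor uniformly close to $1$.

\section{Construction of the family of Higgs bundles}\label{sec:family}
In this section $G=\SL(2,\C)$. We construct Higgs bundles near which Goldman's form is computed by a scalar linear problem.

\subsection{A surface with an involution}
If $g=2$, we let $Y=X$ and let $\sigma$ be the hyperelliptic involution. If $g\geq3$, we let $Y\rightarrow X$ be the unramified double cover defined by a line bundle $\nu$ of order two, and let $\sigma$ be the deck transformation. We choose $\nu$ not of the form $\mathcal{O}(y-x)$. This is possible, because such bundles of order two arise only from pairs of Weierstrass points on a hyperelliptic surface, and $\binom{2g+2}{2}<2^{2g}-1$ for $g\geq 3$.

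Let $V$ be the space of holomorphic $1$-forms on $Y$ with $\sigma^{*}\omega=-\omega$. It is $H^{0}(X,K_X)$ in the first case and $H^{0}(X,K_X\otimes\nu)$ in the second. In both cases $\dim V\geq2$, and by Riemann--Roch $V$ has no base points. Hence a general element of $V$ has simple zeros.

Fix $\omega_0\in V$ with simple zeros and $\eta\in V$; they will be specified in Section \ref{sec:proofs}. For small $s\in\C$ put $\omega_s=\omega_0+s\eta$. Let $\cZ$ be the set of zeros of $\omega_0$. We use the same letter $p$ for an element of $\cZ$ and for the nearby zero of $\omega_s$. On a fixed disc around it, the coordinate $\xi_p$ of Section \ref{subsec:flat} can be chosen holomorphic in $s$. We fix a lift $\tilde p\in\tilde Y$ of each zero.

Let $\cA=\{\re\alpha \mid \alpha\in V\}$. For $A\in\cA$, let $L_A$ be the trivial line bundle on $Y$ with the flat unitary connection $d+iA$. Multiplication by $\exp(i\int A)$, with a fixed base point, identifies its sections with the functions on $\tilde Y$ such that
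\[
 u(\gamma y)=e^{iA(\gamma)}u(y),\qquad A(\gamma)=\int_\gamma A,\qquad \gamma\in\Gamma=\pi_1(Y)\ .
\]
The connection then becomes $d$. We write $\lambda=(s,A)$.

Choose cut-off functions $\chi_p$ supported in the discs, independent of $\lambda$ and equal to $1$ near the zeros. For $c\in\C^{\cZ}$, let $g_c$ be the singular section of $L_A$ that equals $c_p\chi_p/\xi_p$ on the disc around $\tilde p$ and vanishes on $Y$ outside the discs. The forms $\db g_c$ and $g_c\omega_s$, computed away from the poles, extend smoothly to $Y$. They depend real analytically on $\lambda$. For $t>0$ we define
\begin{equation}\label{eq:N}
 N_{t,\lambda}(c)=\min_{f}\int_Y\Big(|\partial_{\bar w}(g_c-f)|^{2}+t^{2}|g_c-f|^{2}\Big)\,d\mathrm{vol}\ ,
\end{equation}
where $f$ ranges over the smooth sections of $L_A$, and $w$ and $d\mathrm{vol}$ are the natural coordinate and the area form of $\omega_s$. This is a Hermitian form in $c$, and we write it as $\sum_{p,p'} N_{pp'}(t,s,A)\,c_p\bar c_{p'}$.

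\subsection{The family}
Let $\sigma$ act on the trivial Hermitian bundle $Y\times\C^{2}$ by exchanging the two coordinates. An invariant Higgs bundle, or an invariant flat connection, determines one on $X$. If $g=2$, we simply forget the invariance. If $g\geq3$, we descend to $X$, where the determinant becomes $\nu$, and then tensor with a fixed flat unitary square root of $\nu$. This procedure respects harmonic metrics. It turns $\int_Y\tr(\alpha\wedge\alpha')$ into a fixed positive multiple of $\Omega$.

With $H=\mathrm{diag}(1,-1)$, the pair
\[
 x(\lambda)=\Big(\db+\tfrac{i}{2}A^{0,1}H,\ \tfrac12\,\omega_s H\Big)
\]
is an invariant Higgs bundle. The standard metric is harmonic for it and for all its rescalings. The upper right entries of endomorphisms are sections of $L_A$.

A holomorphic traceless endomorphism commuting with the Higgs field is a constant multiple of $H$, and $\sigma$ sends $H$ to $-H$. Therefore
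\begin{equation}\label{eq:nokernel}
 d_{x(\lambda)} \text{ is injective on invariant traceless endomorphisms,}
\end{equation}
and the same holds after rescaling the Higgs field.

Let $v(\lambda)$ be the invariant off-diagonal variation whose upper right entry is $(\db g_c,\,g_c\omega_s)$. Away from the zeros of $\omega_s$ it lies in the image of $d_{x(\lambda)}$. Hence it solves the linearisation of $\db_E\varphi=0$ there, and by continuity everywhere.

\begin{prop}\label{prop:family}
Suppose that all the $c_p$ are non-zero. There is a real analytic family of invariant Higgs bundles
\[
 x(\lambda,\epsilon)=x(\lambda)+\epsilon\, v(\lambda)+O(|\epsilon|^{2}),
\]
defined for small $\lambda$ and small $\epsilon\in\C$, with the following properties. Let $x(t,\lambda,\epsilon)$ be obtained by multiplying the Higgs field by $t>0$.
\begin{enumerate}[(i)]
\item Near every point $(t,\lambda,0)$, the Higgs bundles $x(t,\lambda,\epsilon)$ have invariant harmonic metrics depending real analytically on $(t,\lambda,\epsilon)$.
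\item For fixed $\lambda$ and small $\epsilon\neq0$, they are stable.
\item If $\alpha_1$ and $\alpha_2$ are the derivatives of the associated flat connections with respect to $\re\epsilon$ and $\im\epsilon$, then at $\epsilon=0$
\[
 \int_Y\tr(\alpha_1\wedge\alpha_2)=-8\,N_{t,\lambda}(c)\ .
\]
\end{enumerate}
\end{prop}
\begin{proof}
We work with invariant pairs of class $C^{2,1/2}$. The linearisation of $\db_E\varphi=0$ at $x(0)$ takes values in the invariant $(1,1)$-forms of class $C^{1,1/2}$. Its restriction to variations of $\varphi$ is Fredholm. By Serre duality its cokernel is dual to the kernel in (\ref{eq:nokernel}), which is zero. So it has a bounded right inverse $T$.

The analytic implicit function theorem now gives solutions of the form $x(\lambda)+\epsilon v(\lambda)+Ty(\lambda,\epsilon)$. We have $y=O(|\epsilon|^{2})$, because $x(\lambda)$ is a solution and $v(\lambda)$ solves the linearised equation.

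(i) By (H1) and (\ref{eq:nokernel}), the linearisation of Hitchin's equation on invariant traceless Hermitian endomorphisms is an injective self-adjoint elliptic operator. It is therefore invertible, and the analytic implicit function theorem applies again.

(ii) At a zero $p$ of $\omega_s$, the off-diagonal entries of the derivative of $\varphi$ are non-zero multiples of $c_p$ and $c_{\sigma p}$. Hence, for $|\xi_p|=O(|\epsilon|)$,
\[
 -\det\varphi=\big(\xi_p^{2}+b\,\epsilon^{2}+O(|\epsilon|^{3})\big)\,d\xi_p^{2}\qquad\text{with } b\neq0\ .
\]
By Rouch\'e's theorem $\det\varphi$ has a simple zero. So it is not the square of a $1$-form, and $\varphi$ preserves no line subbundle, either on $Y$ or on $X$.

(iii) The derivative of $x(t,\lambda,\epsilon)$ at $\epsilon=0$ is the invariant off-diagonal variation $v_t$ with upper right entry $(\db g_c,\,t g_c\omega_s)$. Since $v_t\mapsto v_t^{\perp}$ is complex linear, (H2) and (\ref{eq:Goldman}) show that the integral equals $-2\|v_t^{\perp}\|^{2}$.

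The operator $d_x$ at $x(t,\lambda,0)$ preserves the orthogonal splitting into diagonal, upper right and lower left parts. It sends an upper right entry $f$ to $(-\db f,-tf\omega_s)$. As $i\,dw\wedge d\bar w=2\,d\mathrm{vol}$, the upper right part of $v_t^{\perp}$ has squared norm $2N_{t,\lambda}(c)$. By invariance, so does the lower left part.
\end{proof}

\begin{prop}\label{prop:reduction}
If $S:\R_{>0}\times M^{*}\rightarrow M^{*}$ has finite jet rank over $\cR$, then so do the functions $N_{pp'}(t,s,A)$, for $t>0$ and $(s,A)$ in a neighbourhood of $0$.
\end{prop}
\begin{proof}
Fix $c$ with non-zero entries. By Proposition \ref{prop:family}(i) with $t=1$, the holonomy $\rho(\lambda,\epsilon)\in M_B$ of $x(\lambda,\epsilon)$ is real analytic near a closed box centred at $0$. On this box it is definable in $\Ran$, and so is each of its derivatives. The holonomy of $x(t,\lambda,\epsilon)$ is
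\[
 \Psi(t,\lambda,\epsilon)=S\big(t,\rho(\lambda,\epsilon)\big)\ .
\]
On the open set where $\rho(\lambda,\epsilon)\in M^{*}$, consider the function
\[
 \Theta=\Psi^{*}\Omega(\partial_{\re\epsilon},\partial_{\im\epsilon})\ .
\]
Since $\Omega$ is algebraic, $j^{k}\Theta$ is an $\cR$-definable function of $(\lambda,\epsilon)$ and of the $(k+1)$-jet of $S$ at $(t,\rho(\lambda,\epsilon))$. So $\Theta$ has finite jet rank.

By Proposition \ref{prop:family}, $\Theta$ is defined for small $\epsilon\neq0$ and extends analytically across $\epsilon=0$, where it equals a fixed non-zero multiple of $N_{t,\lambda}(c)$. Thus $N_{t,\lambda}(c)$ is analytic in $(t,\lambda)$, and its jets are limits of partial jets of that multiple of $\Theta$. Closure preserves dimension, so it has finite jet rank.

Finally, each $N_{pp'}$ is a constant linear combination of finitely many of the functions $N_{t,\lambda}(c)$, with all entries of each $c$ non-zero.
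\end{proof}

\section{Description of the Hermitian form at infinity}\label{sec:asymptotics}
We now fix $s$ and let $t\to+\infty$. We work on $\tilde Y$, with the distance $d$ and the natural coordinate $w$ of $\omega_s$. Constants may depend on $s$ but not on $t\geq1$.

\subsection{The model solution}
Let $\langle\cdot,\cdot\rangle$ be the $L^{2}$ product on $\tilde Y$, and put
\[
 Q(u,u')=\langle\partial_{\bar w}u,\partial_{\bar w}u'\rangle+t^{2}\langle u,u'\rangle\ .
\]
For smooth compactly supported $f$, we have $Q(f,f)=\frac14\|\nabla f\|^{2}+t^{2}\|f\|^{2}$. Let $W^{1}$ be the completion of this space of functions. For $e\in L^{2}$, define $Pe\in W^{1}$ by requiring that $Q(Pe,f)=\langle e,f\rangle$ for all $f\in W^{1}$.

Let $x$ be a cone point. Its \emph{star} is the open set consisting of $x$ and of the regular points joined to $x$ by a segment containing no other cone point. The coordinate $\xi$ at $x$ extends to the star, where $|\xi|^{2}=d(x,\cdot)$. The function
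\[
 U_x=\xi^{-1}e^{-2t|\xi|^{2}}
\]
satisfies $\partial_{\bar w}U_x=-t\bar U_x$, and hence $\partial_w\partial_{\bar w}U_x=t^{2}U_x$. Moreover, $U_x-\xi^{-1}$ is smooth at $x$.

Let $\chi_x$ be a smooth function with compact support in the star and equal to $1$ near $x$. We set
\[
 u_x=\chi_xU_x,\qquad e_x=(t^{2}-\partial_w\partial_{\bar w})u_x\ ,
\]
computing derivatives away from $x$. Then $e_x$ is supported in $\supp d\chi_x$, and
\begin{equation}\label{eq:error}
 e_x=\big(t\,\nabla\chi_x\cdot\nabla d(x,\cdot)+O(1)\big)\,U_x\ .
\end{equation}
Since $\db u_x$ is smooth, integration by parts gives $Q(u_x,f)=\langle e_x,f\rangle$ for $f\in W^{1}$. So $u_x-Pe_x$ is $Q$-orthogonal to $W^{1}$. It does not depend on $\chi_x$, because two choices of $u_x$ differ by an element of $W^{1}$.

For distinct cone points $x$ and $y$, we define their \emph{interaction}
\begin{equation}\label{eq:interaction}
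 I(x,y)=Q(u_x-Pe_x,\,u_y-Pe_y)=Q(u_x,u_y)-\langle Pe_x,e_y\rangle\ .
\end{equation}
We are free to choose the cut-off functions separately for each pair.

\subsection{Comparison with the model}
The estimates below follow the method of Agmon (\cite{Agm}) and of Helffer and Sj\"ostrand (\cite{HS}). The leading term in (ii) is the analogue of the soliton asymptotics of Cecotti and Vafa (\cite{CV}).

Let $\kappa<1$ be positive, and let $\phi$ be a function with Lipschitz constant at most $2\kappa t$. We test the equation of $Pe$ against $e^{2\phi}Pe$, after truncating $\phi$. For compactly supported $e$ this gives
\begin{equation}\label{eq:Agmon}
 \tfrac14\|\nabla(e^{\phi}Pe)\|^{2}+(1-\kappa^{2})\,t^{2}\|e^{\phi}Pe\|^{2}\leq\|e^{\phi}e\|\,\|e^{\phi}Pe\|\ .
\end{equation}

\begin{prop}\label{prop:interaction}
\begin{enumerate}[(i)]
\item For each $\kappa<1$ there is $C_\kappa$ such that $|I(x,y)|\leq C_\kappa\, e^{-2\kappa t\,d(x,y)}$ for all distinct cone points $x$ and $y$.
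\item If the geodesic from $x$ to $y$ is a single saddle connection, of length $\ell$, then
\[
 I(x,y)=-\bar\zeta\zeta'\sqrt{\frac{\pi t}{\ell}}\;e^{-2t\ell}\,\big(1+o(1)\big)\qquad\text{as } t\to+\infty\ .
\]
\end{enumerate}
\end{prop}
\begin{proof}
Given the cut-off functions, put
\[
 \mu=\min\big\{d(x,x')+d(x',y')+d(y',y)\ \big|\ x'\in\supp d\chi_x,\ y'\in\supp d\chi_y\big\}\ .
\]
We apply (\ref{eq:Agmon}) with
\[
 \phi=2\kappa t\min_{x'\in\supp d\chi_x}\big(d(x,x')+d(x',\cdot)\big)\ .
\]
By (\ref{eq:error}), we have $|e^{\phi}e_x|\leq Ct$ and $|e^{-\phi}e_y|\leq Ct\,e^{-2\kappa t\mu}$. Hence
\begin{equation}\label{eq:remainder}
 |\langle Pe_x,e_y\rangle|\leq C_\kappa\,e^{-2\kappa t\mu}\ .
\end{equation}

For (i), take a $\Gamma$-equivariant family of cut-off functions with disjoint supports. Then $Q(u_x,u_y)=0$ and $\mu\geq d(x,y)$, and the constant is uniform in $x$ and $y$.

For (ii), take $\chi_x$ equal to $1$ near the first two thirds of the segment, and $\chi_y$ equal to $1$ near the last two thirds. Geodesics are unique, so $\mu=\ell$ would force $x'$ and $y'$ to lie on the segment, with $x'$ before $y'$. But the segment meets $\supp d\chi_x$ only in its last third, and $\supp d\chi_y$ only in its first third. Thus $\mu>\ell$. Taking $\kappa$ close to $1$ in (\ref{eq:remainder}), we see that $\langle Pe_x,e_y\rangle$ is exponentially smaller than $e^{-2t\ell}$.

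It remains to evaluate $Q(u_x,u_y)$. Since $y\notin\supp\chi_x$, it equals $\langle e_x,u_y\rangle$. This is an integral over a compact set with exponential factor $e^{-2t(d(x,\cdot)+d(\cdot,y))}$. The sum of the two distances attains its minimum $\ell$ exactly on the segment, and $\chi_y=1$ near the part of the segment that meets $\supp e_x$.

Let $(a,b)$ be flat coordinates along and across the segment. Then
\[
 d(x,\cdot)+d(\cdot,y)=\ell+\frac{\ell\, b^{2}}{2a(\ell-a)}+O(b^{4})\ ,
\]
and on the segment $U_x\bar U_y=\bar\zeta\zeta'\,e^{-2t\ell}/\sqrt{a(\ell-a)}$. By (\ref{eq:error}) and Laplace's method in the variable $b$,
\[
 \langle e_x,u_y\rangle=t\,\bar\zeta\zeta'\sqrt{\frac{\pi}{t\ell}}\;e^{-2t\ell}\left(\int_0^{\ell}\partial_a\chi_x\,da+o(1)\right).
\]
The last integral equals $-1$.
\end{proof}

\subsection{Fourier expansion}
The interactions are the Fourier coefficients of $N$ with respect to the twisting form $A$.

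\begin{prop}\label{prop:Fourier}
If $p\neq p'$ and $t$ is large, then
\[
 N_{pp'}(t,s,A)=\sum_{\gamma\in\Gamma}e^{iA(\gamma)}\,I(\gamma\tilde p,\tilde p')\ .
\]
The series may be differentiated term by term in $A$ any number of times.
\end{prop}
\begin{proof}
Use equivariant cut-off functions with disjoint supports, and form
\[
 u=\sum_{p,\gamma}c_pe^{iA(\gamma)}u_{\gamma\tilde p},\qquad
 e=\sum_{p,\gamma}c_pe^{iA(\gamma)}e_{\gamma\tilde p},\qquad
 f=\sum_{p,\gamma}c_pe^{iA(\gamma)}Pe_{\gamma\tilde p}\ .
\]
The first two sums are locally finite. The number of cone points in a ball of $\tilde Y$ grows at most exponentially with the radius. So (\ref{eq:Agmon}), with $\kappa=1/2$ and $\phi=t\,d(\gamma\tilde p,\cdot)$, shows that for large $t$ the third sum converges locally in the norm of $W^{1}$.

All three sums define sections of $L_A$, and $u-g_c$ is smooth. The section $u-f$ satisfies the Euler--Lagrange equation of the strictly convex problem (\ref{eq:N}), so it is the minimiser. Writing $Q_Y$ and $\langle\cdot,\cdot\rangle_Y$ for the integrals over $Y$, we get
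\[
 N_{t,\lambda}(c)=Q_Y(u,u)-\langle f,e\rangle_Y\ .
\]
The first term is diagonal in $c$. By (\ref{eq:interaction}), the coefficient of $c_p\bar c_{p'}$ in the second term is the stated series.

Finally, $|A(\gamma)|\leq C\|A\|\,(1+d(\gamma\tilde p,\tilde p'))$. Proposition \ref{prop:interaction}(i) therefore justifies the differentiation.
\end{proof}

\section{Transcendence of the correspondence}\label{sec:proofs}
We now choose $\omega_0$ and $\eta$ so that infinitely many saddle connections can be seen separately in the derivatives of $N$, and so that their lengths vary independently with $s$.

\subsection{Saddle connections across a cylinder}
Taking real parts identifies $V$ with the anti-invariant part of $H^{1}(Y,\R)$, in which rational classes are dense. We can thus choose $\omega_0\in V$ with simple zeros and such that $\re\omega_0$ has integer periods. The vertical leaves of $\omega_0$ then lie in the fibres of $\int\re\omega_0:Y\rightarrow\R/\Z$. Hence the vertical saddle connections cut $Y$ into finitely many flat cylinders.

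Choose $\eta\in V$ not proportional to $\omega_0$, and for $p\in\cZ$ put
\[
 r_p=\Res_p\frac{\eta^{2}}{\omega_0}\ .
\]
These numbers are not all zero, since otherwise $\eta/\omega_0$ would be holomorphic. Their sum is zero, so they are not all equal.

Call a cylinder \emph{mixed} if its closure contains two zeros with different values of $r$. If the closures of two cylinders meet, they share a zero. Since $Y$ is connected, there is a mixed cylinder. Take one of least width $h$. It has a zero $p$ on its left side and a zero $p'$ on its right side with $r_p\neq r_{p'}$. In particular $p\neq p'$.

The segments that cross this cylinder from $p$ to $p'$ give saddle connections $\beta_n$, for $n\geq0$, with holonomies
\[
 Z_n=Z_0+n\delta,\qquad \re Z_n=h\ ,
\]
where $\delta\neq0$ is the period of the core curve.

\begin{lemma}\label{lm:single}
A chain of saddle connections of $\omega_0$ from $p$ to $p'$, with total holonomy $Z_n$ and total length $|Z_n|$, has only one link.
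\end{lemma}
\begin{proof}
All the links point in the direction of $Z_n$. If there are at least two, each has horizontal extent less than $h$. It therefore crosses only cylinders of width less than $h$, and these are not mixed. Two cylinders crossed consecutively by a link share a vertical saddle connection, hence a zero. So $r$ takes the same value at both ends of every link. This gives $r_p=r_{p'}$, a contradiction.
\end{proof}

For small $s$, the holonomies of $\omega_s$ are $Z_n(s)=Z_0(s)+n\delta(s)$, where the endpoints follow the zeros. We put $\ell_n(s)=|Z_n(s)|$.

\begin{lemma}\label{lm:independent}
The functions $\ell_n$ are linearly independent over $\R$ on every non-empty open set of small $s$.
\end{lemma}
\begin{proof}
Near $p$, write $\omega_0=(\alpha z+\dots)dz$ and $\eta=(\eta_p+\dots)dz$, so that $r_p=\eta_p^{2}/\alpha$. The zero of $\omega_s$ is at $z=-s\eta_p/\alpha+O(s^{2})$. The integral of $\omega_s$ from $z=0$ to this zero is $-r_ps^{2}/2+O(s^{3})$. The same holds at $p'$, and hence
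\[
 Z_0''(0)=r_p-r_{p'}\neq0\ .
\]
On the other hand, $\delta(s)$ is affine. So the holomorphic function $\tau(s)=Z_0(s)/\delta(s)$ is not constant, and it is an open map.

We have $\ell_n=|\delta|\,|\tau+n|$. A linear relation among the $\ell_n$ thus gives $\sum_na_n|\tau+n|=0$ for $\tau$ in an open subset of $\C$. By analytic continuation this holds on all of $\C$. Only the $n$-th term can fail to be smooth at $\tau=-n$, so every $a_n$ vanishes.
\end{proof}

\begin{prop}\label{prop:exponent}
For every $n\geq0$ there is a differential operator $D_n$ on $\cA$, with constant complex coefficients, such that for all $s$ in a neighbourhood of $0$ depending on $n$
\[
 \lim_{t\to+\infty}\frac1t\log\big|(D_nN_{pp'})(t,s,0)\big|=-2\ell_n(s)\ .
\]
\end{prop}
\begin{proof}
For $\gamma\in\Gamma$, let $d_s(\gamma)$ be the distance from $\gamma\tilde p$ to $\tilde p'$ for the metric of $\omega_s$. Let $[\gamma]\in\cA^{*}$ be the functional $A\mapsto A(\gamma)$. Let $\gamma_n$ be the element such that $\beta_n$ lifts to a segment from $\gamma_n\tilde p$ to $\tilde p'$.

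The set $\Gamma_n=\{\gamma \mid d_0(\gamma)\leq3\ell_n(0)\}$ is finite. Choose a polynomial $\Pi$ on $\cA^{*}$ with $\Pi([\gamma_n])=1$, and with $\Pi([\gamma])=0$ for all $\gamma\in\Gamma_n$ such that $[\gamma]\neq[\gamma_n]$. Put $D_n=\Pi(-i\partial_A)$. By Proposition \ref{prop:Fourier}, for large $t$,
\begin{equation}\label{eq:sum}
 (D_nN_{pp'})(t,s,0)=\sum_{\gamma\in\Gamma_n,\ [\gamma]=[\gamma_n]}I(\gamma\tilde p,\tilde p')+\sum_{\gamma\notin\Gamma_n}\Pi([\gamma])\,I(\gamma\tilde p,\tilde p')\ .
\end{equation}

For small $s$, every $\gamma\notin\Gamma_n$ satisfies $d_s(\gamma)\geq2\ell_n(s)$. The number of $\gamma$ with $d_s(\gamma)\leq L$ grows at most exponentially in $L$, and $\Pi([\gamma])$ grows polynomially. By Proposition \ref{prop:interaction}(i), the second sum in (\ref{eq:sum}) is $O(e^{-3t\ell_n(s)})$.

The functional $[\gamma]$ determines the periods along $\gamma$ of all forms in $V$. So for each term of the first sum, the geodesic from $\gamma\tilde p$ to $\tilde p'$ has holonomy $Z_n(s)$, and $d_s(\gamma)\geq\ell_n(s)$. There are two cases.

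If $d_0(\gamma)>\ell_n(0)$, the strict inequality persists for small $s$. By Proposition \ref{prop:interaction}(i), with $\kappa$ close to $1$, the term is exponentially smaller than $e^{-2t\ell_n(s)}$.

If $d_0(\gamma)=\ell_n(0)$, the geodesic is a single saddle connection by Lemma \ref{lm:single}, and it remains one for small $s$. This case includes $\gamma_n$. By (T1), there are $m\in\{1,2\}$ such terms, and they have the same factor $\bar\zeta\zeta'$, so they cannot cancel.

Proposition \ref{prop:interaction}(ii) now gives
\[
 \big|(D_nN_{pp'})(t,s,0)\big|=m\sqrt{\frac{\pi t}{\ell_n(s)}}\;e^{-2t\ell_n(s)}\big(1+o(1)\big)\ . \qedhere
\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem C]
Suppose that $S$ has finite jet rank over $\cR$. By Proposition \ref{prop:reduction}, so does $N_{pp'}$. Let $r$ be a bound for the dimensions of the definable sets containing its jets. The vector
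\[
 z(t,s)=\Big(\big|(D_nN_{pp'})(t,s,0)\big|\Big)_{0\leq n\leq r}\in\R^{r+1}
\]
is a semialgebraic function of a jet of $N_{pp'}$. So it stays in an $\cR$-definable set of dimension at most $r$. Let $\Lambda$ and $C$ be given by Lemma \ref{lm:hyperplanes} for this set.

Take a disc of values of $s$ on which Proposition \ref{prop:exponent} holds for $n=0,\dots,r$. For each $s$ in the disc, there are $a\in\Lambda$ and a sequence $t\to+\infty$ along which
\[
 \Big|\sum_na_n\log z_n(t,s)\Big|\leq C\ .
\]
Dividing by $t$ and passing to the limit, we get $\sum_na_n\ell_n(s)=0$. The disc is thus covered by the zero sets of finitely many non-trivial linear combinations of the $\ell_n$. These sets are closed, so one of them has interior. This contradicts Lemma \ref{lm:independent}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Scaling is algebraic on $M_{\Dol}$, so if $\cH$ is definable then so is $S$. It is therefore enough to show that the action $S_G$ on $M_B(X,G)$ is not definable in $(\cR,\exp)$. For $G=\SL(2,\C)$ this follows from Theorem C and Lemma \ref{lm:terms}.

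In general, choose a non-trivial algebraic homomorphism $j:\SL(2,\C)\rightarrow G$ and a faithful linear representation of $G$. The trace of $j(u)$ in this representation is $F(\tr u)$ for a non-constant polynomial $F$. For $\gamma\in\pi_1(X)$ and $\rho\in M_B(X,\SL(2,\C))$, put $f_\gamma(t,\rho)=\tr S(t,\rho)(\gamma)$. Then
\[
 F\big(f_\gamma(t,\rho)\big)=\tr S_G(t,j\circ\rho)(\gamma)\ .
\]

If $S_G$ is definable, the graph of the continuous function $f_\gamma$ lies in a definable set with finite fibres. By cell decomposition, $f_\gamma$ is then definable. Finitely many traces embed the character variety of $\SL(2,\C)$ in an affine space, so the action for $\SL(2,\C)$ is definable. This contradicts the first case.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that the transcendence degree is finite on some connected open subset $U$ of the stable locus. Adjoining the coordinates, we find $r$ such that the real Zariski closure of $j^{k}\cH(U)$ has dimension at most $r$ for every $k$. Since $\cH$ is real analytic and the stable locus is connected, this closure contains the $k$-jets of $\cH$ at all stable points.

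By the chain rule, the $k$-jet of $S$ at $(t,\rho)$ is a semialgebraic function of $t$ and of the $k$-jets of $\cH$ at the two points $\cH^{-1}(\rho)$ and $t\cdot\cH^{-1}(\rho)$. So the $k$-jets of $S$ lie in a semialgebraic set of dimension at most $2r+1$, for every $k$. This contradicts Theorem C with $\cR=\Ran$.
\end{proof}

\end{document}
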